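\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathcal R}
\newcommand{\Prog}{\mathcal P}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\irc}{\mathrm{irc}}
\newcommand{\pirc}{\mathrm{pirc}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\work}{\mathrm{work}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{On the Power of Parallel Term Rewriting:\\
Alternating Time and a Universal Speed-Up}
\author{Claude}
\date{Autonomous unpublished manuscript}

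\begin{document}
\maketitle

\begin{abstract}
Parallel-innermost rewriting contracts all innermost redexes of a term at once. The number of such steps has been proposed as a measure of how far a functional program can be parallelised. We identify this measure and show that no term rewrite system is inherently sequential. First, up to constant factors and the heights of input and output, parallel-innermost time is time on an alternating Turing machine. Second, every rewrite system can be compiled into an orthogonal constructor system that replaces an innermost evaluation of $T$ steps from a term of size $n$ by $O(N\log\log\log N/\log\log N)$ parallel steps, where $N=n+T$, again up to these heights. Both results allow non-left-linear rules. The classical speed-up of Turing machines by alternation does not give the second result, because its logarithmic gain is cancelled by the length of a pointer. We show instead that every run has a time scale at which its parts can be decoupled using $o(1)$ bits per step.
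\end{abstract}

\section{Introduction}

Term rewrite systems (TRSs) with an innermost strategy model first-order functional programs under call-by-value. Their innermost runtime complexity $\irc$ counts single rewrite steps, that is, the \emph{work} of a program. Baudon, Fuhs and Gonnord~\cite{BFG} introduced its parallel counterpart $\pirc$, the \emph{span}, which counts rounds in which all innermost redexes are contracted together. They give automatic methods for bounding $\pirc$, interpret it as the potential of a program for parallelisation, and identify a class of TRSs for which $\pirc=\irc$.

Two questions lie behind this line of work. The first is which computational resource $\pirc$ measures. A single parallel step can duplicate exponentially large terms and, with non-left-linear rules, compare them. The second is whether an absence of parallelism is always a property of the program, or whether some tasks admit no asymptotic speed-up however they are programmed.

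We answer both questions for arbitrary TRSs. Throughout, logarithms have base $2$ and
\[
 \psi(N)=N\cdot\frac{\log\log\log N}{\log\log N}=o(N),
\]
with $\psi(N)=\psi(2^{16})$ for $N<2^{16}$. Our contributions are the following.
\begin{itemize}
\item \emph{Span is alternating time.} The two simulate each other with constant-factor overhead, up to the heights of input and output (Theorems~\ref{thm:to-trs} and~\ref{thm:to-atm}). On balanced trees, logarithmic span is exactly ALOGTIME, that is, uniform $\mathrm{NC}^1$, and polynomial span is exactly PSPACE. Equality tests at unit cost add no power.
\item \emph{Every TRS can be sped up.} This is our main result (Theorem~\ref{thm:main}). From any TRS $\R$ we construct an orthogonal constructor TRS that computes the same normal forms with span
\[
 O\bigl(\text{height of input}+\text{height of output}+\psi(\text{size of input}+\text{work of }\R)\bigr).
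\]
For Boolean results, the new system has parallel-innermost runtime complexity $O(n+\psi(\irc_\R(n)))$.
\item \emph{Span is strictly more powerful than work} at every time-constructible superlinear bound (Corollary~\ref{cor:sep}). No complexity assumption is needed.
\end{itemize}

\section{Illustrating example}\label{sec:example}

The following TRS applies $\sy{flip}$ to a Boolean $2^n$ times.
\[
\begin{array}{rcl@{\qquad}rcl}
\sy{iter}(\sy0,x)&\to&\sy{flip}(x)&\sy{flip}(\sy{True})&\to&\sy{False}\\
\sy{iter}(\sy S(n),x)&\to&\sy{iter}(n,\sy{iter}(n,x))&\sy{flip}(\sy{False})&\to&\sy{True}
\end{array}
\]
The two recursive calls are nested, so both work and span are $\Theta(2^n)$. But we need not wait for the inner call, since we can try both of its possible results. Let $\sy{reach}(n,x,y)$ say that $\sy{iter}(n,x)$ evaluates to $y$:
\[
\begin{array}{rcl}
\sy{reach}(\sy0,x,y)&\to&\sy{xor}(x,y)\\
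\sy{reach}(\sy S(n),x,y)&\to&\sy{or}\bigl(\sy{and}(\sy{reach}(n,x,\sy{True}),\sy{reach}(n,\sy{True},y)),\\
&&\phantom{\sy{or}\bigl(}\sy{and}(\sy{reach}(n,x,\sy{False}),\sy{reach}(n,\sy{False},y))\bigr)
\end{array}
\]
With truth tables for the connectives, the span is now $3n+2$. This is alternation: $\sy{or}$ guesses the intermediate value, and $\sy{and}$ checks the two halves independently.

Now suppose that the intermediate value is a large data structure. Guessing costs a constant number of parallel steps per bit, so we should guess only what the second half reads from the first. Cut a run of $N$ steps into halves, quarters, and so on. Assign each read to the coarsest cut that separates it from the creation of the cell it reads. Some level of cuts receives only $N/\log N$ reads. On a Turing machine a read returns one symbol, and this is where the classical speed-up comes from. In rewriting a read returns a pointer of $\log N$ bits, and we have gained nothing.

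Two observations get us past this point. First, a pointer passed between neighbouring intervals of length $2^j$ has a \emph{relative} name of $O(j)$ bits. If this level receives a fraction $\epsilon_j$ of the reads, its cost is $O(j\epsilon_jN)$. Since $\sum\epsilon_j\le1$ and $\sum 1/j$ diverges, some level is cheap.

Second, a relative name is useful only if we know how the earlier interval obtained the pointer, perhaps by a long walk through older data. We may describe that walk. Alternatively, we may describe what the later interval finds when it continues the walk. At the next level the two walks become one, so paying for the smaller of them is cheap on average.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:to-trs} and~\ref{sec:to-atm} relate span and alternation. Section~\ref{sec:speedup} turns the two observations into a proof of the speed-up theorem. Section~\ref{sec:related} covers earlier work and open problems.

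\emph{Limitations.} As in~\cite{BFG}, parallelism is unbounded. Our compiled systems may need exponentially more work than the original ones, and the guaranteed gain grows very slowly. The results concern the power of the model and are not meant as compiler optimisations. For a non-confluent TRS we compute the normal form selected by the order of its rules.

\section{Term rewriting, runtime complexity, and alternation}\label{sec:prelim}

We follow the terminology of~\cite{BN,BFG}. Signatures and TRSs are finite. For a term $t$, we write $|t|$ for its size, $t|_\pi$ for its subterm at position $\pi$, and $\hgt(t)$ for one plus the maximal length of a position. A \emph{parallel-innermost step} contracts all innermost redexes of a term that is not a normal form.

A term is \emph{basic} if its root is a defined symbol and all its other function symbols are constructors. The values $\irc_\R(n)$ and $\pirc_\R(n)$ are the suprema of the lengths of innermost and of parallel-innermost sequences, respectively, from basic terms of size at most $n$. An \emph{input} is a ground basic term. A \emph{program} is an orthogonal constructor TRS. Constants in $O(\cdot)$ may depend on the TRS or machine at hand, but not on its input.

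\begin{definition}[Evaluation, Span, Work]
Fix an order on the rules of $\R$. The \emph{evaluation} of $t$ is the parallel-innermost sequence that contracts each redex with the first matching rule. If it terminates, then $\nf_\R(t)$ is its last term, $\spn_\R(t)$ its length, and $\work_\R(t)$ the total number of contracted redexes.
\end{definition}

For inputs we have $\spn_\R(t)\le\pirc_\R(|t|)$ and $\work_\R(t)\le\irc_\R(|t|)$. If parallel-innermost rewriting is confluent, then $\nf_\R(t)$ is the unique normal form of $t$ for that relation. A step increases the height by at most a constant, so
\begin{equation}\label{eq:height}
 \hgt(\nf_\R(t))\le\hgt(t)+O(\spn_\R(t)).
\end{equation}

We use multitape alternating Turing machines with random access to their input~\cite{CKS,Ruzzo}. A machine \emph{accepts in time $D$} if it has an accepting computation tree of height at most $D$. The input is accessed by a \emph{query} ``the symbol at position $\pi$ is $c$''. A query ends its branch, which accepts iff the statement is true. This is no restriction, since a machine can guess a symbol and branch universally to check it. When the input is a term, the absence of a position is certified by a prefix whose symbol has too small an arity.

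\begin{definition}[Alternating Computation]
Let $F$ be a partial function from inputs to ground terms. A machine \emph{computes $F$ in time $D$} if the following holds for all $t$ in the domain of $F$. Given random access to $t$ and a pair $(\pi,c)$ on a work tape, it accepts iff $F(t)$ has the symbol $c$ at position $\pi$, and in that case it accepts in time $D(t)$.
\end{definition}

We need three classical facts.
\begin{itemize}
\item[(F1)] A predicate on strings of length $n$ that is decidable in space $s\ge\log n$, where $s$ is a power of $\log n$, is decidable in alternating time $O(s^2)$~\cite{CKS}.
\item[(F2)] Every context-free language is decidable in deterministic space $O(\log^2n)$~\cite{LSH}. So is reachability in directed graphs~\cite{Savitch}.
\item[(F3)] Whether a bit string of length $n$ contains a given number of ones is decidable in alternating time $O(\log n)$~\cite{BIS}.
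\end{itemize}

\section{From alternation to parallel rewriting}\label{sec:to-trs}

We begin with the easier simulation. It needs no advance knowledge of the time bound. All symbols of inputs and results are constructors of the program that we build.

\begin{theorem}[Programs for Alternating Machines]\label{thm:to-trs}
From a machine that computes $F$ in time $D$ one can construct a program $\Prog$ in which $\sy{main}(t)$ evaluates to $F(t)$ with span $O(D(t)+\hgt(F(t)))$, for every $t$ in the domain of $F$. If $F$ is defined on all inputs, then moreover
\[
 \pirc_\Prog(n)=O\bigl(n+\max\{D(t)+\hgt(F(t)) : |t|\le n\}\bigr).
\]
\end{theorem}

\begin{proof}
Represent a configuration $K$ by its state and two lists per tape, and numbers in unary. Define $\sy{acc}(b,K,t)$, which tests acceptance in time $b$, by recursion on $b$. For an existential configuration with successors $K_1,K_2$, the rule is
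\[
 \sy{acc}(\sy S(b),K,t)\to\sy{or}(\sy{acc}(b,K_1,t),\sy{acc}(b,K_2,t)).
\]
Here $K$ is a pattern that fixes the state and the scanned symbols. Universal configurations use $\sy{and}$, and a query is answered by walking down $t$. If the tapes initially have length $O(b)$, the span is $O(b)$.

Next define $\sy{build}(d,\pi,b,t)$. It returns $\sy{Fail}$ if $d=0$. Otherwise it makes the following calls side by side: one test of $(\pi,c)$ by $\sy{acc}$ with budget $b$ for each symbol $c$, and $\sy{build}(d-1,\pi.i,b,t)$ for each $i$ up to the maximal arity. If some test succeeds, take the first such $c$, of arity $k$. If the first $k$ recursive calls return $\sy{Ok}(u_1),\dots,\sy{Ok}(u_k)$, the result is $\sy{Ok}(c(u_1,\dots,u_k))$. In all other cases it is $\sy{Fail}$.

Positions are stored in reverse and turned round before a test. The tests run in parallel with the recursion, so $\sy{build}(b,\varepsilon,b,t)$ has span $O(b)$. For $t$ in the domain of $F$, it returns either $\sy{Fail}$ or $\sy{Ok}(F(t))$, and it returns the latter once $b\ge D(t)+\hgt(F(t))$. Finally, add the rules
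\[
\begin{array}{rcl}
\sy{main}(t)&\to&\sy{loop}(\sy S(\sy 0),t)\\
\sy{loop}(b,t)&\to&\sy{guard}(\sy{valid}(b,t),b,t)\\
\sy{guard}(\sy{True},b,t)&\to&\sy{next}(\sy{build}(b,\varepsilon,b,t),b,t)\\
\sy{next}(\sy{Ok}(u),b,t)&\to&u\\
\sy{next}(\sy{Fail},b,t)&\to&\sy{loop}(\sy{grow}(b),t).
\end{array}
\]
Here $\sy{grow}$ maps $b$ to $2b+1$. The call $\sy{valid}(b,t)$ returns $\sy{True}$ iff $b$ is a numeral and the top $b$ levels of $t$ carry symbols that an input may have there. Both have span $O(b)$. All case distinctions can be written with disjoint linear patterns. Summing a geometric series gives the first claim.

For the second claim, consider any basic term of $\Prog$ of size at most $n$. The auxiliary functions recurse structurally and have span $O(n)$, also on ill-formed arguments. From $\sy{main}$, $\sy{guard}$ or $\sy{next}$, evaluation stops or reaches some $\sy{loop}(b,t)$ with $|b|=O(n)$ within $O(n)$ steps. If $b$ is not a numeral, it then gets stuck. If $t$ is not an input, it stops at the latest when $b\ge\hgt(t)$, after $O(n)$ steps. Otherwise the analysis above applies.
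\end{proof}

\section{From parallel rewriting to alternation}\label{sec:to-atm}

The converse holds without any restriction on the rules.

\begin{theorem}[Alternating Machines for TRSs]\label{thm:to-atm}
For every TRS $\R$, some alternating machine computes $\nf_\R$ in time $O(\hgt(t)+\spn_\R(t))$.
\end{theorem}

The machine will trace subterms backwards through the evaluation without writing them down. Fix an input $t$ whose evaluation terminates.

\begin{definition}[Call, Event, Reference]
A \emph{call} is a term $f(v_1,\dots,v_k)$ whose arguments are normal forms. The symbol $f$ may be a constructor. The call $t$ has the \emph{address} $\diamond$. Suppose that the call at address $\alpha$ is a redex, with first matching rule $l\to r$ and matcher $\sigma$. For each non-variable position $p$ of $r$, the call at address $\alpha\cdot p$ has root $\rt(r|_p)$ and arguments $\nf_\R(r|_{p.i}\sigma)$. An address records the rules along with the positions.

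Each address $\alpha$ gives two \emph{events}: $\alpha\dn$, whose value is the call, and $\alpha\up$, whose value is its normal form. A \emph{reference} $(e,\pi)$ denotes the subterm at position $\pi$ of the value of $e$, if that position exists.
\end{definition}

With $\alpha$ and $l\to r$ as above, put $[\alpha,p,\pi]=((\alpha\cdot p)\up,\pi)$ if $r|_p$ is not a variable. If $r|_p$ is a variable whose first occurrence in $l$ is at position $o$, put $[\alpha,p,\pi]=(\alpha\dn,o.\pi)$. The following \emph{moves} preserve whether a reference denotes a term, and which one:
\begin{itemize}
\item[(M1)] $(\alpha\up,\pi)$ moves to $[\alpha,\varepsilon,\pi]$ if the call at $\alpha$ is a redex, and to $(\alpha\dn,\pi)$ otherwise;
\item[(M2)] $((\alpha\cdot p)\dn,i.\pi)$ moves to $[\alpha,p.i,\pi]$ if $i$ is at most the arity of $\rt(r|_p)$.
\end{itemize}
Among the references that denote a term, only two kinds have no move. For $((\alpha\cdot p)\dn,\varepsilon)$, the root symbol is visible in the address. The reference $(\diamond\dn,\pi)$ is a position of $t$.

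Say that $\alpha\up$ \emph{depends on} $\alpha\dn$ and $(\alpha\cdot\varepsilon)\up$, and that $(\alpha\cdot p)\dn$ depends on $\alpha\dn$ and all $(\alpha\cdot p.i)\up$, as far as these events exist. Let $\theta(e)$ be the length of the longest chain of dependencies from $e$. Every move decreases $\theta$, and $\theta(e)=0$ only for $e=\diamond\dn$.

\begin{lemma}[Depth of Events]\label{lem:theta}
We have $\theta(\diamond\up)=O(1+\spn_\R(t))$.
\end{lemma}

\begin{proof}
Let $s(\alpha)$ be the span of the call at $\alpha$, and let $h$ bound the heights of right-hand sides. We show $\theta(\alpha\up)\le\theta(\alpha\dn)+2h\,s(\alpha)+1$ by induction on $s(\alpha)$. This is clear if the call is not a redex.

Otherwise, arguments are evaluated simultaneously and before their parent. Hence $s(\alpha)=1+\max\sum_ps(\alpha\cdot p)$, where the maximum ranges over the branches of $r$ and the sum over the non-variable positions of a branch. By induction, position $p$ adds at most $2+2h\,s(\alpha\cdot p)$ to $\theta$. So
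\[
 \theta(\alpha\up)\le\theta(\alpha\dn)+2h+2h(s(\alpha)-1)+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:to-atm}]
The machine verifies claims $\sy{Sym}(x,c)$, $x=y$ and $x\ne y$ about references. They state that the references denote terms and that, respectively, the root is $c$, the terms are equal, or the terms differ. It starts with $\sy{Sym}((\diamond\up,\pi),c)$. In each round it existentially chooses one of three actions.

\emph{Move.} Apply a move to one reference. For (M1), the machine must know the first rule that matches at $\alpha$, if any. It guesses the symbols of the call down to the maximal height of a left-hand side, and which of the subterms at these positions are equal. There are finitely many such guesses, and each determines the rule. The machine then branches universally between the moved claim and the boundedly many claims about references $(\alpha\dn,\pi')$ that make up the guess.

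\emph{Descend.} Write $x.i$ for $x$ with $i$ appended to its position. For $x=y$, guess $c$ and verify $\sy{Sym}(x,c)$, $\sy{Sym}(y,c)$, and $x.i=y.i$ for all $i$ up to the arity of $c$. For $x\ne y$, either guess $c\ne c'$ and verify $\sy{Sym}(x,c)$ and $\sy{Sym}(y,c')$, or guess $i$ and verify $x.i\ne y.i$.

\emph{Answer.} Decide $\sy{Sym}(x,c)$ from the address if $x=((\alpha\cdot p)\dn,\varepsilon)$, or by a query if $x=(\diamond\dn,\pi')$.

By induction on an accepting tree, only true claims are accepted. In particular, the side branches of (M1) ensure that the new address belongs to a call of the evaluation.

For a true claim, use the following strategy. Take a reference with the largest $\theta$ and move it if possible. Otherwise answer or descend. After a descent, each reference with $\theta>0$ in the new equality or inequality can be moved. The side claims of (M1) have smaller $\theta$ than the moved reference. So on every branch the largest $\theta$ drops at least once in four rounds, until it is $0$. After that, at most $\hgt(t)$ descents remain. By Lemma~\ref{lem:theta}, there are $O(\hgt(t)+\spn_\R(t))$ rounds.

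It remains to implement a round in amortised constant time. Positions change by boundedly many symbols at their two ends, so we keep them in double-ended queues. Addresses change at their last entry, so we keep them on stacks. For a side claim of (M1), both stacks must hold the same address. We log all stack operations since the stacks were last made equal, undo those of one stack, and replay those of the other on it. Each logged operation is processed once. A final query costs time linear in $|\pi|$ and the number of rounds, and~\eqref{eq:height} bounds $|\pi|$.
\end{proof}

To compare with complexity classes, encode a word of length $n$ at the leaves of a complete binary tree of height $\lceil\log n\rceil+1$, padded with blanks. A TRS \emph{decides} a language if a designated symbol, applied to this tree, evaluates to $\sy{True}$ or $\sy{False}$ according to membership.

\begin{corollary}[Span Is Alternating Time]\label{cor:exact}
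Let $D(n)\ge\log n$ be computable from $n$ in binary in time $O(D(n))$. For a language $A$, the following are equivalent:
\begin{enumerate}
\item[(a)] some TRS decides $A$ with span $O(D(n))$;
\item[(b)] some program decides $A$ with span $O(D(n))$;
\item[(c)] $A$ is decidable in alternating time $O(D(n))$.
\end{enumerate}
In particular, logarithmic span is ALOGTIME and polynomial span is PSPACE.
\end{corollary}

\begin{proof}
Positions of leaves are binary indices, so queries to the word and to the tree simulate each other in alternating time $O(\log n)$. Machines can be clocked and hence complemented. Now apply Theorems~\ref{thm:to-trs} and~\ref{thm:to-atm}. Alternating polynomial time is PSPACE~\cite{CKS}.
\end{proof}

\section{Speeding up sequential rewriting}\label{sec:speedup}

We now come to the main result.

\begin{theorem}[Universal Speed-Up]\label{thm:main}
From every TRS $\R$ one can construct a program $\Prog$ with the following property. For each input $t$ of $\R$ whose evaluation terminates, $\sy{main}(t)$ evaluates in $\Prog$ to $\nf_\R(t)$ with span
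\[
 O\bigl(\hgt(t)+\hgt(\nf_\R(t))+\psi(|t|+\work_\R(t))\bigr).
\]
\end{theorem}

The two heights cannot be dropped in general. A program needs $\Omega(d)$ steps to inspect a symbol at depth $d$, and $\Omega(d)$ steps to increase the height by $d$.

By Theorem~\ref{thm:to-trs}, it suffices to find a fast alternating machine. We first pass to a simple sequential model. We then cut its runs into phases, and the phases into blocks. A short certificate for each phase will make its blocks independent of one another.

\subsection{Term machines}

\begin{definition}[Term Machine, History]
A \emph{term machine} has $k$ registers holding finite trees over $\sy{nil}$ and $\sy{pair}$, initially $\sy{nil}$. It has finitely many states, each with one instruction of the form
\[
 x:=y,\quad x:=\sy{pair}(y,z),\quad x:=\sy{fst}(y),\quad x:=\sy{snd}(y),\quad \sy{test}\ y=z,\quad\sy{read}.
\]
The next state is determined by the current state and by the outcome of a test or read. A test compares two trees for equality. A read at step $s$ returns the $s$th symbol of a word $w$, padded with blanks. The machine never applies a \emph{projection}, that is, $\sy{fst}$ or $\sy{snd}$, to $\sy{nil}$. The \emph{history} of a run is the sequence $q_1q_2\cdots$ of states whose instructions it executes.
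\end{definition}

We view the trees as shared. Cell $0$ is $\sy{nil}$. A $\sy{pair}$ instruction at step $s$ creates cell $s$, whose two fields point to earlier cells. Registers point to cells.

\begin{lemma}[Compilation]\label{lem:compile}
For every TRS $\R$ there are a term machine and a constant $\kappa$ with the following property. Let $t$ be an input whose evaluation terminates. Let $w$ list a pair $(\pi,c)$ and then the symbols of $t$ in preorder, with each symbol repeated $\kappa$ times. The machine enters an absorbing accepting state iff $\nf_\R(t)$ has the symbol $c$ at $\pi$, and then does so within $O(|\pi|+|t|+\work_\R(t))$ steps.
\end{lemma}

\begin{proof}
Encode $f(v_1,\dots,v_m)$ injectively as a list of a tag for $f$ and the codes of the $v_i$. The machine pushes the symbols of $w$ onto a stack as they arrive, using $\kappa$ steps for each, and then assembles $t$ from that stack. It evaluates $t$ by call-by-value with a stack of pending right-hand sides. Finding the first matching rule takes constant time, with one test for each repeated variable occurrence. Values of variables are shared, so each call takes constant time. The calls are those of the parallel evaluation, and there are $O(1+\work_\R(t))$ of them. Finally, the machine follows $\pi$.
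\end{proof}

The rest of the argument is about term machines.

\begin{proposition}[Speed-Up of Term Machines]\label{prop:machine}
For every term machine there is an alternating machine that, given $N$ in binary, a state $q$ and random access to $w$, accepts iff $q_N=q$, and in that case accepts in time $O(\psi(N))$.
\end{proposition}

Fix a run of $N$ steps. We assume that $N$ exceeds a suitable constant, since shorter runs can be simulated directly. The history has only $O(1)$ bits per step, yet all pointers can be recovered from it in small space.

\begin{lemma}[Recovering the Heap]\label{lem:heap}
Given random access to $w$ and to a prefix $q_1\cdots q_s$ of the history, one can compute in space $(\log N)^{O(1)}$ the fields of any cell created so far, and also $q_{s+1}$.
\end{lemma}

\begin{proof}
To find the cell in a register, scan the history backwards, keeping a register name $x$ and an initially empty stack. Skip instructions that do not assign to $x$. At $x:=y$, continue with $y$. At a projection from $y$ into $x$, push the projection and continue with $y$. At $x:=\sy{pair}(y,z)$, stop if the stack is empty, since this step created the cell. Otherwise pop a projection and continue with $y$ or $z$ accordingly. If the scan reaches the beginning, the answer is cell $0$.

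This is a one-way pushdown automaton. So the reversed histories in which its stopping point is marked form a context-free language. Trying all marks and using (F2), we find the cell in space $O(\log^2N)$. The fields of a cell are contents of registers just before its creation.

For $q_{s+1}$, only a test needs attention. Two cells represent different trees iff descending in both simultaneously can reach a pair of cells of which exactly one is $\sy{nil}$. This is a reachability problem, and (F2) applies.
\end{proof}

We clock these algorithms, and the predictor below, so that they return some value within their resource bounds on malformed data too.

\subsection{Exploration forests}

Let $I$ be an interval of steps. A cell is \emph{old for $I$} if it was created before $I$. We record how $I$ finds its way through old cells.

\begin{definition}[Symbolic Run, Exploration Forest]
The \emph{symbolic run} of $I$ executes the assignments of $I$ on \emph{nodes}. It starts with $k$ distinct \emph{roots} in the registers. A copy instruction copies a node. A $\sy{pair}$ instruction creates a \emph{pair node} whose two components are its operands. A projection applied to a pair node returns a component. A projection applied to any other node $y$ creates a new node, which we identify with that step. Its \emph{parent} is $y$, and the edge is labelled by the projection. The roots and these new nodes form the \emph{exploration forest} $X(I)$.
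\end{definition}

The symbolic run depends only on the history within $I$. Every node stands for a cell of the real run. Pair nodes stand for cells created in $I$, and nodes of $X(I)$ for old cells. Hence the non-root nodes of $X(I)$ are exactly the projections in $I$ whose operand is old for $I$.

\begin{example}
Let steps $1$ to $4$ be $x:=\sy{snd}(x)$, $y:=\sy{pair}(x,z)$, $z:=\sy{fst}(y)$ and $z:=\sy{fst}(z)$. In $X([3,4])$, the parent of step $4$ is step $3$, whose parent is the root for $y$. In $X([1,4])$, step $3$ is not a node, and the parent of step $4$ is step $1$. Enlarging the interval has joined two walks through old cells.
\end{example}

For $J\subseteq I$, define a map $\varphi$ from the nodes of the symbolic run of $J$ to those of $I$. A root is mapped to the content of its register at the start of $J$. Any other node is mapped to the result of the step that created it.

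\begin{lemma}[Nesting]\label{lem:nest}
Let $J\subseteq I$, and let $s\in J$ be a non-root node of $X(I)$. Then $s$ is a node of $X(J)$. If $p$ is its parent there, its parent in $X(I)$ is $\varphi(p)$. If $p$ is a step that is a node of $X(I)$, then $\varphi(p)=p$. Otherwise $\varphi(p)$ is a root or a step before $J$.
\end{lemma}

\begin{proof}
A cell that is old for $I$ is old for $J$. By induction over the steps of $J$, the map $\varphi$ sends the register contents of one symbolic run to those of the other. This gives all assertions but the last. If $p$ is a root, then $\varphi(p)$ existed before $J$. If $p$ is a step that is not a node of $X(I)$, its operand was created in $I$ before $J$. Then $\varphi(p)$ is a component of a pair node created before $J$.
\end{proof}

In particular, two steps of $J$ that are nodes of $X(I)$ are parent and child in $X(J)$ iff they are so in $X(I)$.

\subsection{Choosing a time scale}

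Put
\[
 \ell=\lceil\log N\rceil,\qquad\lambda=\log\ell,\qquad g=\lceil\ell^{1/8}\rceil,\qquad C=\lceil\lambda\rceil .
\]
Then $\psi(N)=\Theta(N\log\lambda/\lambda)$. The intervals of \emph{level $j$} divide $[1,N]$ into consecutive parts of length $C^j$, the last possibly shorter. The \emph{class} of a projection is the least $j$ such that the projection and the creation of its operand lie in the same interval of level $j$. Thus a projection in an interval $I$ of level $j$ is a node of $X(I)$ iff its class exceeds $j$. Let $e_j$ be the number of projections of class $j$, so that $\sum_je_j\le N$.

\begin{definition}[Component, Leader, Light Component]
Given a level $b$, call a projection \emph{stable} if its class exceeds $b$. For $j\le b$, a \emph{$j$-component} is a connected component of the subforest of $X(I)$ induced by the stable steps, where $I$ has level $j$. By Lemma~\ref{lem:nest}, each $j$-component is a union of $(j-1)$-components. Choose a largest one as its \emph{leader}. A $(j-1)$-component is \emph{light} if it is not a leader and has fewer than $\ell^2$ nodes.
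\end{definition}

\begin{lemma}[A Cheap Level]\label{lem:level}
There are levels $g^2<i\le b\le g^3+g$ such that
\begin{enumerate}
\item[(a)] $e_i\log(C^i)=O(\psi(N))$;
\item[(b)] $e_i+\dots+e_b\le N/g$;
\item[(c)] only $O(\lambda N/g)$ steps lie in light $(i-1)$-components.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\le m\le g^2$, let $E_m$ be the sum of the $e_j$ over the window $mg<j\le mg+g$. The windows are disjoint, and $\sum_{m=g}^{g^2}1/m\ge\ln g$. So some $m$ has $E_m\le N/(m\ln g)$. Fix it and put $b=mg+g$. Then (b) holds for every $i$ in this window.

Let $d_j$ count the steps in light $(j-1)$-components. When a step lies in such a component, its $j$-component is at least twice as large. Light components have fewer than $\ell^2$ nodes, so this happens to each step at most $2\lambda+1$ times. Hence $\sum_jd_j\le(2\lambda+1)N$.

At most a third of the levels in the window have $e_j>3E_m/g$. At most a third have $d_j>3(2\lambda+1)N/g$. Choose $i$ with neither property. This gives (c). Since $i\le2mg$ and $\ln g=\Theta(\lambda)$, we also get
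\[
 e_i\cdot i\log C\le\frac{3N}{mg\ln g}\cdot2mg\log C=O\Bigl(\frac{N\log\lambda}{\lambda}\Bigr).\qedhere
\]
\end{proof}

Fix these levels. The intervals of level $i$ are the \emph{phases}, of length $M=C^i$. Those of level $i-1$ are the \emph{blocks}, of length $B=C^{i-1}$. The bounds on $i$ give
\begin{equation}\label{eq:sizes}
 2^{\ell^{1/4}}\le B<M=N^{o(1)} .
\end{equation}
From now on, ``light'' refers to $(i-1)$-components.

\subsection{Certificates}

Let $S$ be a phase. A \emph{location} consists of a cell that is old for $S$ and a word of projections. It denotes the cell reached by applying them. By Lemma~\ref{lem:heap}, a location can be resolved using only the history before $S$. We want short descriptions of locations for almost all nodes of $X(J)$, for every block $J$ of $S$.

Call a non-root node of $X(S)$ \emph{near} if it is not stable. Its class then lies in $(i,b]$. The parent of a near node is near or a root. Indeed, the operand of a non-root parent has the operand of the child as a field, and so was created later. Thus, going up from any node of $X(S)$, we meet stable nodes, then near nodes, then a root.

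Let $Y$ be the set of nodes of $X(S)$ all of whose ancestors, the node included, are roots, near nodes, or members of light components. It contains all near nodes. Every node of $Y$ has a location given by its path from a root. These paths form $k$ binary trees with at most $|Y|$ nodes in total, which we call the \emph{map} of $S$. The map and the cells of its roots can be written in $O(|Y|+\ell)$ bits.

\begin{definition}[Located Node, Variable]\label{def:located}
For a block $J\subseteq S$, assign locations to nodes of $X(J)$ as follows.
\begin{itemize}
\item[(L1)] A root that stands for a cell old for $S$ gets that cell, with the empty word.
\item[(L2)] The highest node of each $(i-1)$-component with at least $\ell^2$ nodes gets the cell it stands for, with the empty word.
\item[(L3)] A step $p$ of class $i$ with $\varphi(p)\in Y$ gets the location of $\varphi(p)$. Here $\varphi$ is the map for $J\subseteq S$.
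\end{itemize}
Any other child of a node with a location inherits it, extended by the label of the edge. Nodes with a location are \emph{located}. The remaining nodes of $X(J)$ are \emph{variables}.
\end{definition}

An assignment by (L1) or (L2) takes $O(\ell)$ bits. An assignment by (L3) takes only $O(\log M)$ bits, namely the offset of $p$ in $S$ and the number of a node of the map.

\begin{lemma}[Few Variables]\label{lem:vars}
Every variable is a root, has class $i$, or lies in a light component. Hence all blocks together have $O(\lambda N/g)$ variables.
\end{lemma}

\begin{proof}
Let $s$ be any other node of $X(J)$. It is near or stable. If its $(i-1)$-component has at least $\ell^2$ nodes, it is located by (L2) and inheritance. So assume that $s$ is near or lies in a leader with fewer than $\ell^2$ nodes. In the second case we may assume, by inheritance, that $s$ is the highest node of that leader.

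We claim that all proper ancestors of $s$ in $X(S)$ belong to $Y$. This is clear if $s$ is near. Otherwise the stable proper ancestors of $s$ lie in its $i$-component but outside the leader. Their $(i-1)$-components are no larger than the leader and are therefore light. The remaining ancestors are near or a root. This proves the claim.

Now go up from $s$ in $X(J)$ to the first node $p$ that is a root or has class $i$. The nodes passed on the way belong to $X(S)$. By Lemma~\ref{lem:nest}, $\varphi(p)$ is a proper ancestor of $s$ in $X(S)$. So it belongs to $Y$ and stands for a cell old for $S$. Thus $p$ is located by (L1) or (L3), and $s$ is located by inheritance.

The count follows from Lemma~\ref{lem:level}(b) and (c), and from~\eqref{eq:sizes}.
\end{proof}

The tests of a block may depend on its variables. The next lemma shows that one hint per variable is enough, however many tests there are. Write $H_{<S}$ for the history before $S$.

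\begin{lemma}[Prediction]\label{lem:predict}
There is an algorithm, the \emph{predictor}, such that each phase $S$ has a certificate $Z_S$ with the following properties.
\begin{enumerate}
\item[(a)] We have $|Z_S|\le M^2$ and $\sum_S|Z_S|=O(\psi(N))$.
\item[(b)] Let $s$ be a step in a block $J\subseteq S$. From $Z_S$, the states of $J$ before $s$, the history $H_{<S}$ and $w$, the predictor returns $q_s$.
\item[(c)] The predictor works in two stages. The first computes, in time $M^{O(1)}$, a string $G$ from the parameters, $Z_S$ and the given states of $J$. The second uses space $(\log N)^{O(1)}$ and random access to $G$, $H_{<S}$ and $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The certificate contains the map of $S$, the first state of each block, the assignments (L1)--(L3), and a set of \emph{flagged} tests. The only difficulty in (b) is to predict the outcome of a test.

The first stage performs the symbolic run of $J$ so far and determines the locations. It also maintains \emph{bindings} of some variables to nodes. These play no part in the symbolic run itself. The \emph{term} of a node is obtained by unfolding pair nodes, following bindings, and replacing located nodes by the trees at their locations. It is built from $\sy{nil}$, $\sy{pair}$ and unbound variables. We maintain two invariants. The unfolding is acyclic. Moreover, replacing each unbound variable by the tree it stands for turns the term of any node into the tree that this node stands for.

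We flag a test iff its true outcome is ``equal'' but the terms of its two operands are not identical. The predictor answers ``equal'' iff the test is flagged or the terms are identical. By the invariants, this answer is correct.

After a flagged test, we add one binding. The two terms differ and have a common instance. So at some position, one of them has an unbound variable $y$ and the other has a subterm $u\ne y$. As $y$ and $u$ have the same finite instance, $y$ does not occur in $u$. Binding $y$ to a node with term $u$ therefore preserves both invariants.

The first stage can find such a position without reading old cells. It searches breadth-first through pairs of nodes, starting from the operands, following bindings and descending on both sides at once. During the search, all located nodes are represented by one dummy that is its own left and right component. The search stops at a pair consisting of an unbound variable $y$ and a different node.

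On the side of $y$, the path passes only through pair nodes. So it has length at most $B$ and is a position of the common instance. If the other side ends in the dummy, we bind $y$ to a new located node. Its location is that of the located node first met on this side, extended by the rest of the path. There are at most $B$ bindings, so all data have size $M^{O(1)}$.

The string $G$ holds this graph with its locations, the latest instruction and its operands, and its flag. At the start of a block, it just holds the state supplied by $Z_S$. The second stage resolves locations by Lemma~\ref{lem:heap}, one projection at a time. It compares the two terms by searching for a reachable mismatch among pairs of vertices, where a vertex is a node of $G$ or an old cell. By (F2), this takes space $(\log N)^{O(1)}$. We have shown (b) and (c).

For (a), each flag binds a different variable. By Lemma~\ref{lem:vars}, there are $O(\lambda N/g)$ flags. We list their offsets within consecutive groups of $g$ steps, at a cost of $O(1)$ bits per group and $O(\log g)$ bits per flag. Summed over all phases, the parts of the certificates have the following lengths.
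\[
\begin{array}{ll}
\text{first states, roots of maps, and (L1)}&O(\ell N/B)\\
\text{maps, by Lemma~\ref{lem:level}(b) and (c)}&O(\lambda N/g)\\
\text{(L2), used at most $N/\ell^2$ times}&O(N/\ell)\\
\text{(L3), by Lemma~\ref{lem:level}(a)}&O(e_i\log M)=O(\psi(N))\\
\text{flags}&O(\lambda^2N/g)
\end{array}
\]
Each line is $O(\psi(N))$. A single certificate has $O(M\ell)\le M^2$ bits by~\eqref{eq:sizes}.
\end{proof}

\subsection{Verifying certificates by alternation}

We never check that a certificate was built as described. We only check that the history it predicts is a correct run.

\begin{proof}[Proof of Proposition~\ref{prop:machine}]
The machine computes $\ell$, $g$ and $C$, and guesses $i$ in the range of Lemma~\ref{lem:level}. For a phase $S$ and \emph{any} string $Z$ of length at most $M^2$, define a sequence $\widehat H$ of states indexed by $S$. In each block, it is obtained by iterating the predictor on its own outputs, using $Z$ and the true $H_{<S}$. For $Z=Z_S$, the sequence $\widehat H$ is the true history of $S$. We use two mutually recursive procedures and start with $\sy{State}(N,q)$.

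The procedure $\sy{State}(s,q)$ verifies $q_s=q$. It guesses $Z$ for the phase $S$ containing $s$ and branches universally into the following checks.
\begin{enumerate}
\item Call $\sy{Pred}(s,q)$.
\item For each $s'\in S$, check that $\widehat H_{s'}$ is the next state that Lemma~\ref{lem:heap} computes from $w$ and from $H_{<S}$ followed by the part of $\widehat H$ before $s'$. For $s'=1$, this is the initial state.
\end{enumerate}
By (F1), the second check takes alternating time $(\log N)^{O(1)}$, and each branch ends in at most one query. A query to $H_{<S}$ becomes a call of $\sy{State}$ in an earlier phase. A query to $\widehat H$ becomes a call of $\sy{Pred}$.

The procedure $\sy{Pred}(s,q)$ verifies $\widehat H_s=q$. It guesses a sequence $v$ of states for the block $J$ containing $s$. It checks universally that $v_s=q$ and that, for each $s'\in J$, the predictor returns $v_{s'}$ on the part of $v$ before $s'$. The second stage of the predictor is simulated by (F1). A query to $G$ or $v$ is answered deterministically, by running the first stage, and ends the branch. A query to $H_{<S}$ again becomes a call of $\sy{State}$ in an earlier phase.

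Soundness follows by induction over phases. Suppose that $\sy{State}$ accepts only true claims about $H_{<S}$. If $\sy{Pred}$ accepts, induction along $J$ shows that $v$ agrees with $\widehat H$. So $\sy{Pred}$ accepts only true claims about $\widehat H$. If the second check of $\sy{State}$ succeeds, induction along $S$ shows that $\widehat H$ is the true history of $S$. The first check then gives $q_s=q$.

Conversely, a true claim is accepted by guessing the level of Lemma~\ref{lem:level}, the certificates $Z_S$, and the true histories of blocks. A branch of this accepting tree visits each phase at most once. There it writes one certificate and at most one block history, and spends $(\log N)^{O(1)}$ further steps. It ends with one query to $w$ or at most one deterministic computation of length $M^{O(1)}$. By~\eqref{eq:sizes}, its length is
\[
 O\Bigl(\sum_S|Z_S|+\Bigl\lceil\frac NM\Bigr\rceil\bigl(B+(\log N)^{O(1)}\bigr)+M^{O(1)}\Bigr)
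 =O\Bigl(\psi(N)+\frac NC\Bigr)=O(\psi(N)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct an alternating machine for $\nf_\R$. Given $(\pi,c)$, it guesses $N$. It then verifies by Proposition~\ref{prop:machine} that the term machine of Lemma~\ref{lem:compile} is in its accepting state at step $N$. If the pair is correct, then $|\pi|<\hgt(\nf_\R(t))$. By~\eqref{eq:height}, some $N=O(|t|+\work_\R(t))$ suffices.

Each branch makes at most one query to $w$. A query to the part $(\pi,c)$ is answered from the work tape. Any other query asks for the $j$th symbol of $t$ in preorder, or asserts that $j>|t|$. To answer it, guess $h=\hgt(t)$ and check universally that $t$ has no position of length $h$. The positions of $t$ are then described by a bit string of length $2^{O(h)}$, each bit of which is verifiable in time $O(h)$. By (F3), we can verify in time $O(h)$ the number of all positions, or the number of those preceding a guessed position. So a query to $w$ costs $O(|\pi|+\hgt(t))+(\log N)^{O(1)}$.

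The machine thus computes $\nf_\R$ within the bound stated in the theorem. Theorem~\ref{thm:to-trs} turns it into the required program.
\end{proof}

The second part of Theorem~\ref{thm:to-trs} gives a bound in terms of the complexity functions of~\cite{BFG}, which range over all basic terms of the new program.

\begin{corollary}[Parallel Runtime Complexity after Compilation]
Suppose that $\irc_\R(n)$ is finite for all $n$ and that $\hgt(\nf_\R(t))=O(|t|)$ for all inputs $t$. Then the program $\Prog$ of Theorem~\ref{thm:main} satisfies
\[
 \pirc_\Prog(n)=O\bigl(n+\psi(\irc_\R(n))\bigr).
\]
In particular, if $n=o(\irc_\R(n))$, then $\pirc_\Prog(n)=o(\irc_\R(n))$.
\end{corollary}

\begin{corollary}[Span Is Stronger than Work]\label{cor:sep}
Let $T$ be time-constructible with $n=o(T(n))$. The languages decided by TRSs with work $O(T)$ form a proper subclass of those decided by programs with span $O(T)$.
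\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thm:main}, the first class is contained in alternating time $o(T)$. The second is alternating time $O(T)$, as in Corollary~\ref{cor:exact}. Alternating machines admit tape reduction with constant-factor overhead~\cite{PPR}, and clocked ones can be complemented. So the usual diagonalisation gives a language in alternating time $O(T)$ that is not in alternating time $o(T)$.
\end{proof}

\section{Related work, conclusion, and future work}\label{sec:related}

\emph{Related work.} The cost model and the question of potential for parallelisation come from Baudon, Fuhs and Gonnord~\cite{BFG}. Sequential runtime complexity is known to be a polynomially invariant cost model~\cite{AM,DLM}. Blelloch and Greiner~\cite{BG} relate the work and span of a functional language to PRAMs and other machines, with overheads that depend on the number of processors. Alternating logarithmic time and PSPACE have characterisations by restricted recursion schemes and rewrite systems~\cite{Bloch,LM,Eguchi}. The construction in Theorem~\ref{thm:to-trs} follows the same natural idea of evaluating a computation tree by parallel recursion. To our knowledge, the constant-factor converse for unrestricted TRSs is new. Tracing a value backwards with a stack, as in Theorem~\ref{thm:to-atm} and Lemma~\ref{lem:heap}, is familiar from the geometry of interaction~\cite{Mackie}.

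Building on the pebbling method of Hopcroft, Paul and Valiant~\cite{HPV}, Dymond and Tompa~\cite{DT} proved that multitape time $T$ is contained in alternating time $O(T/\log T)$. Sorting dependencies by their scale and cutting a sparse scale goes back to Valiant~\cite{Valiant} and to overlap arguments~\cite{AL}. Paul and Reischuk~\cite{PR} save a logarithmic factor of space for random access machines under logarithmic cost. Halpern, Loui, Meyer and Weise~\cite{HLMW} simulate $T$ steps of a pointer machine with $O(T/\log T)$ nodes, which amounts to $O(T)$ bits. In these last two results, the gain is no larger than the length of a pointer. Our proof combines the choice of a sparse scale with two other standard devices, charging the smaller side of a merge and variable elimination in unification. What is new is their use to avoid paying for pointers and equality tests.

Mak~\cite{Mak93,Mak97} asked whether parallel machines are always faster than their sequential versions, and proved this for several models, including the unit-cost RAM. His thesis~\cite{Mak95}, whose full text we have not consulted, also treats pointer machines and parallel pointer machines. Such speed-ups do not transfer to rewriting automatically. Parallel pointer machines redirect pointers in place, and in the form studied by Cook and Dymond~\cite{CD} they simulate space $D$ in time $O(D)$. By Corollary~\ref{cor:exact}, parallel rewriting can match this only if space $D$ is contained in alternating time $O(D)$. For $D=\log n$, this would mean $\mathrm L=\mathrm{ALOGTIME}$.

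Williams~\cite{Williams} simulates multitape time $T$ in space $O(\sqrt{T\log T})$. Recent preprints use tensor contraction to simulate nondeterministic multitape time in deterministic time $2^{O(T/\sqrt{\log T})}$~\cite{SS} and in space $O(T/\sqrt{\log T})$~\cite{BD}. These results concern tapes rather than shared terms, and they do not bound alternating time.

\emph{Conclusion and future work.} Parallel-innermost rewriting has exactly the power of alternation, and this power suffices to accelerate every rewrite system, up to the cost of reaching its input and building its output. Equality of $\pirc$ and $\irc$ for a superlinear decision procedure is therefore always a feature of its rules and never of the problem it solves.

The size of the best general speed-up remains open. Programs simulate multitape machines step by step, so replacing $\psi(N)$ by $o(N/\log N)$ would improve the theorem of Dymond and Tompa. We do not know whether $O(N/\log N)$ is attainable. Nor do we know whether an unbounded speed-up is always possible with only a polynomial increase in work.

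\begin{thebibliography}{99}
\small
\bibitem{AL} Adleman LM, Loui MC. Space-bounded simulation of multitape Turing machines. \emph{Math.\ Systems Theory} 14:215--222, 1981.
\bibitem{AM} Avanzini M, Moser G. Closing the gap between runtime complexity and polytime computability. In \emph{Proc.\ RTA}, 2010.
\bibitem{BN} Baader F, Nipkow T. \emph{Term Rewriting and All That}. Cambridge University Press, 1998.
\bibitem{BIS} Barrington DAM, Immerman N, Straubing H. On uniformity within $\mathrm{NC}^1$. \emph{J.\ Comput.\ Syst.\ Sci.} 41:274--306, 1990.
\bibitem{BFG} Baudon T, Fuhs C, Gonnord L. On complexity bounds and confluence of parallel term rewriting. \emph{Fundamenta Informaticae} 192(2), 2024. arXiv:2305.18250.
\bibitem{BD} Ben Daniel S. Randomized, quantum and postselected multitape time in deterministic space $t/\sqrt{\log t}$. arXiv:2611.01884, 2026.
\bibitem{BG} Blelloch GE, Greiner J. Parallelism in sequential functional languages. In \emph{Proc.\ FPCA}, 226--237, 1995.
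\bibitem{Bloch} Bloch SA. Function-algebraic characterizations of log and polylog parallel time. \emph{Comput.\ Complexity} 4:175--205, 1994.
\bibitem{CKS} Chandra AK, Kozen DC, Stockmeyer LJ. Alternation. \emph{J.\ ACM} 28:114--133, 1981.
\bibitem{CD} Cook SA, Dymond PW. Parallel pointer machines. \emph{Comput.\ Complexity} 3:19--30, 1993.
\bibitem{DLM} Dal Lago U, Martini S. On constructor rewrite systems and the lambda calculus. \emph{Log.\ Methods Comput.\ Sci.} 8(3), 2012.
\bibitem{DT} Dymond PW, Tompa M. Speedups of deterministic machines by synchronous parallel machines. \emph{J.\ Comput.\ Syst.\ Sci.} 30:149--161, 1985.
\bibitem{Eguchi} Eguchi N. A term-rewriting characterization of PSPACE. arXiv:1201.0562, 2012.
\bibitem{HLMW} Halpern JY, Loui MC, Meyer AR, Weise D. On time versus space III. \emph{Math.\ Systems Theory} 19:13--28, 1986.
\bibitem{HPV} Hopcroft J, Paul W, Valiant L. On time versus space. \emph{J.\ ACM} 24:332--337, 1977.
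\bibitem{LM} Leivant D, Marion JY. A characterization of alternating log time by ramified recurrence. \emph{Theor.\ Comput.\ Sci.} 236:193--208, 2000.
\bibitem{LSH} Lewis PM, Stearns RE, Hartmanis J. Memory bounds for recognition of context-free and context-sensitive languages. In \emph{Proc.\ 6th Symp.\ on Switching Circuit Theory and Logical Design}, 191--202, 1965.
\bibitem{Mackie} Mackie I. The geometry of interaction machine. In \emph{Proc.\ POPL}, 1995.
\bibitem{Mak93} Mak L. Are parallel machines always faster than sequential machines? Report UILU-ENG-93-2236, University of Illinois at Urbana-Champaign, 1993.
\bibitem{Mak95} Mak KH. \emph{The Power of Parallel Time}. Ph.D.\ thesis, University of Illinois at Urbana-Champaign, 1995.
\bibitem{Mak97} Mak L. Parallelism always helps. \emph{SIAM J.\ Comput.} 26:153--172, 1997.
\bibitem{PPR} Paul WJ, Prau{\ss} EJ, Reischuk R. On alternation. \emph{Acta Informatica} 14:243--255, 1980.
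\bibitem{PR} Paul W, Reischuk R. On time versus space II. \emph{J.\ Comput.\ Syst.\ Sci.} 22:312--327, 1981.
\bibitem{Ruzzo} Ruzzo WL. On uniform circuit complexity. \emph{J.\ Comput.\ Syst.\ Sci.} 22:365--383, 1981.
\bibitem{Savitch} Savitch WJ. Relationships between nondeterministic and deterministic tape complexities. \emph{J.\ Comput.\ Syst.\ Sci.} 4:177--192, 1970.
\bibitem{SS} Strassle C, Subercaseaux B. Simulating nondeterministic Turing machines in subexponential deterministic time. arXiv:2611.11832, 2026.
\bibitem{Valiant} Valiant LG. Graph-theoretic arguments in low-level complexity. In \emph{Proc.\ MFCS}, 162--176, 1977.
\bibitem{Williams} Williams R. Simulating time with square-root space. In \emph{Proc.\ STOC}, 2025.
\end{thebibliography}

\end{document}
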